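\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Ai}{A^{\mathrm{ind}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
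\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\BSL}{BSL}
\DeclareMathOperator{\BPGL}{BPGL}

\title{The integral Chow ring of the universal hyperelliptic Picard stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sJ^d_{2,g}$ be the stack of degree $d$ line bundles on smooth hyperelliptic curves of genus $g$. H.~Larson computed its rational Chow ring and its integral Picard group. We determine its integral Chow ring for all $g \geq 2$ and all $d$, in characteristic $0$ or greater than $2g+2$. The generators and relations are finite in number and are given by closed formulas. As a consequence, the Chow ring has $p$-torsion exactly when $p$ divides $2g(g+1)(2g+1)$. Away from these primes, it is a polynomial ring over a truncated divided power algebra.
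\end{abstract}

\maketitle

\section{Introduction}

The integral Chow ring of the stack $\sH_{2,g}$ of smooth hyperelliptic curves is known in every genus. It was found by Vistoli \cite{V} for $g = 2$, by Edidin and Fulghesu \cite{EF} for even $g$, and by Di Lorenzo \cite{DL} for odd $g$ (see also \cite{FV}). This paper treats the same question for the universal Picard stack $\sJ^d_{2,g} \to \sH_{2,g}$, which parametrizes a hyperelliptic curve $C$ together with a line bundle $L$ of degree $d$.

Let $\kappa_{i,j}$ be the pushforward of $c_1(\omega_C)^{i+1}c_1(L)^j$ from the universal curve. Larson \cite[Theorem 1.1]{L} proved that
\begin{equation} \label{larson}
A^*(\sJ^d_{2,g}) \otimes \qq = \frac{\qq[a, \vartheta]}{\langle \vartheta^{g+1} \rangle}, \qquad a = \frac{\kappa_{0,1}}{g-1}, \qquad \vartheta = \frac{d\kappa_{0,1} - (g-1)\kappa_{-1,2}}{2g-2}.
\end{equation}
With integer coefficients, to our knowledge only the codimension $1$ part has been computed, by Erman and Wood \cite{EW} and Larson \cite[Theorem 1.4]{L}. Our main theorem determines the whole integral Chow ring.

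We first set up notation. Put $n = g+1$ and $e = d - n$. A family of hyperelliptic curves is a double cover $\alpha: C \to P$ of a family $\pi$ of genus $0$ curves. The bundle $E = \alpha_*L$ has rank $2$ and degree $e$, and the line bundle $F = (\alpha_*\O_C/\O_P)^\vee$ has degree $n$. Define the \emph{gap} of $\O(e_1) \oplus \O(e_2)$ to be $|e_1 - e_2|$. Let $\sB$ be the stack of triples $(P, E, F)$ of these ranks and degrees such that $E$ has gap at most $n$ on geometric fibers. There is a morphism $\sJ^d_{2,g} \to \sB$, and we compute the integral Chow ring of $\sB$ in Proposition \ref{base}. We write $\omega$ for the relative dualizing sheaf of $\pi: P \to \sB$, and $h = -c_1(\omega)$.

The relations come from two kinds of proper morphisms to $\sB$. First, let $p_r: P^{(r)} \to \sB$ parametrize effective divisors $Z \subset P$ of degree $r$. For a bundle $G$ on $P$, put $G^{[r]} = \pi_*(G|_Z)$. We define three classes on $P^{(r)}$:
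\begin{align*}
\cA_r &= c_r\big((F^2 \otimes \omega)^{[r]}\big) \cdot c_r\big((F^2)^{[r]}\big), \\
\cB_r &= c_r\big((F^2 \otimes \omega)^{[r]}\big) \cdot c_{2r}\big((E \otimes F)^{[r]} - E^{[r]}\big), \\
\cC_r &= c_{3r}\big((\End_0 E \otimes F)^{[r]}\big),
\end{align*}
where $\End_0$ denotes traceless endomorphisms. Second, let $q_j: Q_j \to \sB$ be the relative Quot scheme of invertible subsheaves $N \subset E$ of degree $j$. For $j \leq d/2$, we define on $Q_j$ the top Chern class
\[\cR_j = c_{d - 2j + 1}\big(\pi_*(N^{-2} \otimes \det E \otimes F)\big).\]

We say that we are in the \emph{untwisted case} if $g$ is even or $d$ is odd. Then $P$ carries a line bundle $\O(1)$ of degree $1$, namely $F \otimes \omega^{g/2}$ if $g$ is even and $\det E \otimes \omega^{(e-1)/2}$ otherwise, and we put $z = c_1(\O(1))$. In the remaining \emph{twisted case}, we have $\O(j) := \omega^{-j/2}$ only for even $j$. Whenever $\O(j)$ is defined, let $t = c_1(\pi_*(N^{-1}(j))) \in A^1(Q_j)$. For odd $j$, let $u_i = c_i(\pi_*(N \otimes \omega^{(j-1)/2}))$. For even $r$, let $H$ be the hyperplane class of $P^{(r)} = \pp(\pi_*\omega^{-r/2})$. The following table defines finite sets of classes $M_r$ on $P^{(r)}$ and $M'_j$ on $Q_j$.
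\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 & \text{untwisted} & \text{twisted} \\ \hline
M_1 & 1,\ z & 1,\ h,\ c_2(E),\ hc_2(E) \\
M_r, \ r > 1 \text{ a power of } 2 & 1 & 1,\ H,\ H^2 \\
M_r, \ r > 1 \text{ a power of an odd prime} & 1 & 1 \\
M_r, \text{ all other } r & \varnothing & \varnothing \\
M'_j, \ j \text{ even} & 1,\ t & 1,\ t,\ t^2,\ t^3 \\
M'_j, \ j \text{ odd} & 1,\ t & 1,\ u_1,\ u_2,\ u_1u_2
\end{array}
\]

\begin{thm} \label{main}
Let $g \geq 2$, let $d$ be any integer, and work over a field of characteristic $0$ or greater than $2g+2$. The integral Chow ring of $\sJ^d_{2,g}$ is $A^*(\sB)/I$, where $I$ is generated by
\begin{align*}
&p_{r*}(\mu \cA_r), \quad p_{r*}(\mu \cB_r), \quad p_{r*}(\mu \cC_r) && \text{for } 1 \leq r \leq g+1 \text{ and } \mu \in M_r, \\
&q_{j*}(\mu \cR_j) && \text{for } \tfrac{d}{2} - g - 1 \leq j \leq \tfrac{d}{2} \text{ and } \mu \in M'_j.
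\end{align*}
\end{thm}

All of these pushforwards are evaluated in Section \ref{formulas}, so the presentation is a purely algebraic one. In the untwisted case, for example, $A^*(\sB)$ is a free module over a polynomial ring in four variables. Its basis consists of the deformations \eqref{theta} of the divided powers $\vartheta^i/i!$, and the relations are the polynomials in Lemma \ref{ratform}.

\subsection{Torsion}
The presentation identifies the primes at which \eqref{larson} loses information.

\begin{thm} \label{tors}
The ring $A^*(\sJ^d_{2,g})$ has nonzero $p$-torsion if and only if $p$ divides $2g(g+1)(2g+1)$. If $\zz'$ is obtained from $\zz$ by inverting these primes, then
\[A^*(\sJ^d_{2,g}) \otimes \zz' = \bigoplus_{i=0}^g \zz'[a] \cdot \frac{\vartheta^i}{i!} \ \subset \ \frac{\qq[a,\vartheta]}{\langle \vartheta^{g+1} \rangle}.\]
\end{thm}

Some torsion remains when all automorphisms are removed. Let $U \subset \mathbb{A}^{2g+3}$ be the space of binary forms $\varphi$ of degree $2g+2$ with distinct roots, and let $\Pic^d_U$ be the relative Picard scheme of the family $y^2 = \varphi$.

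\begin{thm} \label{framed}
Suppose $d - g$ is even. Then $A^i(\Pic^d_U) = 0$ for $i > g$, and for $0 \leq i \leq g$ we have
\[A^i(\Pic^d_U) \cong \zz \oplus \bigoplus_{s=1}^{\lfloor i/2 \rfloor} \zz \Big/ \gcd\left(\binom{g+1}{1}, \ldots, \binom{g+1}{s}\right).\]
\end{thm}

The proof also shows that, for $d - g$ even, the relation $p_{r*}\cC_r$ cannot be omitted from Theorem \ref{main} if $r \leq g/2$ is a prime power dividing $g+1$. We do not claim that our list of relations is minimal in general. When $d - g$ is even we also obtain the integral Chow ring of the $\Gm$-rigidification of $\sJ^d_{2,g}$ (Section \ref{rigid}). We do not treat the rigidification when $d - g$ is odd.

\subsection{Overview of the proof}
As in \cite{EW, L}, we view $\sJ^d_{2,g}$ as the complement of a discriminant in a vector bundle over $\sB$. In Section \ref{stack} we compute $A^*(\sB)$ from the stratification by splitting type, using the criterion of Atiyah and Bott \cite{AB} that the normal Euler classes are not zero divisors. For vector bundles on a fixed $\pp^1$, the integral Chow ring was found in \cite{Lvb}.

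Rationally, every cycle on the discriminant comes from the space of curves with one marked singular point, and this is the route taken in \cite{L}. Integrally, one has to mark a closed point of arbitrary degree $r$. Envelopes of this kind were used for multiple roots of a binary form in \cite{V, EF}. Cavalieri and Fulghesu \cite{CF} used them for common factors of several forms, and the reduction to prime powers appears in their work.

The additional difficulty here is that the line bundle contributes cycles of its own, which live on a Weil restriction of $\pp E$. In Section \ref{sym} we show that, modulo cycles coming from points of smaller degree, one Segre class accounts for all of them. In Section \ref{ex} we push this class forward to obtain $\cB_r$. The classes $\cR_j$ come from reducible curves. We excise these first, because this removes every point at which our incidence schemes fail to be vector bundles. Section \ref{formulas} contains the formulas, and Section \ref{conseq} proves Theorems \ref{tors} and \ref{framed}.

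\begin{rem}
Ghosh and Saha \cite{GS} recently gave another proof of \eqref{larson} and extended it to bundles of rank $2$, following Saha's work in genus $2$ \cite{S}. Those results have rational coefficients. For integral Chow rings of other stacks over $\sH_{2,g}$, see \cite{Landi, CL}.
\end{rem}

\section{The stack of bundles} \label{stack}

Chow rings have integer coefficients and are taken in the sense of \cite{EG}. Projective bundles parametrize lines, and we usually omit pullbacks from the notation. An \emph{envelope} is a proper representable morphism that is surjective on $K$-points for every field $K$. It induces a surjection on Chow groups.

\subsection{The morphism $\sJ^d_{2,g} \to \sB$}
The stack $\sB$ is a smooth quotient stack of finite type, denoted $\sB^d_{2,g}$ in \cite{L}. By the bound on the gap,
\[\sX = \pi_*(\End_0 E \otimes F) = \pi_*(\Sym^2 E \otimes \det E^\vee \otimes F)\]
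is a vector bundle on $\sB$. Given $(C, L)$, multiplication by the summand $F^{-1} \subset \alpha_*\O_C$ defines a traceless map $\phi: E \to E \otimes F$, and $C$ is the double cover $y^2 = -\det \phi$.

\begin{thm}[{\cite[Theorem 5.1]{EW}, \cite[Theorem 2.9]{L}}] \label{open}
This construction identifies $\sJ^d_{2,g}$ with the open substack of $\sX$ on which $\det \phi \in H^0(F^2)$ has $2n$ distinct geometric zeros.
\end{thm}

\subsection{Notation}
Put $f = c_1(F)$, $c = c_1(E)$ and $D = c^2 - 4c_2(E)$. Let $\sS$ be the stack of genus $0$ curves with two line bundles of degrees $n$ and $e$. The triple $(P, F, \det E)$ defines a map $\sB \to \sS$. We set $\Lambda_0 = A^*(\sS)$, and define a ring $\Lambda$ mapping to $A^*(\sB)$ by adjoining one variable.

In the untwisted case, $\sS = \BGL_2 \times \mathrm{B}\Gm$ (see \cite[Remark 2.1]{L}). Let $v_i = c_i(\pi_*\O(1))$, and write $f = b_1 + nz$, $c = a_1 + ez$ and $c_2(E) = a_2 + a_2'z$. Then
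\[\Lambda_0 = \begin{cases} \zz[v_1,v_2,a_1] & \text{if $g$ is even} \\ \zz[v_1,v_2,b_1] & \text{if $g$ is odd,} \end{cases} \qquad \qquad \Lambda := \Lambda_0[a_2].\]
In the twisted case, $\sS = \BPGL_2 \times \mathrm{B}\Gm^2$. Let $w_i = c_i(\pi_*\omega^{-1})$, $a = c - \frac{e}{2}h$ and $b = f - \frac{n}{2}h$. Since $A^*(\BPGL_2) = \zz[w_2,w_3]/\langle 2w_3 \rangle$ by \cite{P, MV}, we have
\[\Lambda_0 = \frac{\zz[a,b,w_2,w_3]}{\langle 2w_3 \rangle}, \qquad \Lambda := \Lambda_0[\gamma], \quad \text{where } \gamma = c_4\big(R\pi_*(E \otimes \omega^{-1}) - R\pi_*E\big).\]

After inverting $2$, the Chow ring of any family of genus $0$ curves is free over that of the base, with basis $1, h$. So in both cases we may define $a, b, \beta, \vartheta, \eta \in A^*(\sB)[\frac12]$ by
\begin{equation} \label{coords}
c = a + \tfrac{e}{2}h, \qquad f = b + \tfrac{n}{2}h, \qquad D = \beta - 2\vartheta h, \qquad h^2 = \eta.
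\end{equation}
By \cite[Section 6.2]{L}, the classes $a$ and $\vartheta$ restrict to those in \eqref{larson}. Put
\[\Lambda' = \zz[\tfrac12][a,b,\eta,\beta] \qquad \text{and} \qquad S = \qq[a,b,\eta,\beta,\vartheta].\]
A bar denotes the involution $h \mapsto -h$ of $S[h]/\langle h^2 - \eta \rangle$, so that $\pi_*x = (x - \bar{x})/h$. In the untwisted case, $z = b + h/2$ for even $g$ and $z = a + h/2$ for odd $g$. Moreover $v_1 = z + \bar z$ and $v_2 = z \bar z$. This makes $\Lambda$ a subring of $S$, with $S = (\Lambda \otimes \qq)[\vartheta]$.

In the twisted case, we make rational computations on the $\mu_2$-gerbe $\sB \times_{\BPGL_2} \BSL_2$, which has the same rational Chow ring. There $\O(1)$ exists, and
\begin{equation} \label{formal}
z = h/2, \qquad v_1 = 0, \qquad u_1 = -2t, \qquad u_2 = t^2 - \eta/4.
\end{equation}
We use these equations to define $z$, $v_1$ and, for odd $j$, $t$ when $2$ is inverted.

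\subsection{Stacks of subsheaves}
Given $j$, we always write $m = 2j - e$. Call $j$ \emph{admissible} if $|m| \leq n$. This is the range of $j$ in Theorem \ref{main}. Let $Q_j^\circ \subset Q_j$ be the open substack where $N$ is a subbundle. Let $\sT_j$ be the stack of tuples $(P, F, N, N')$, where $N$ and $N'$ are line bundles of degrees $j$ and $e - j$. We set $E = N \oplus N'$ on $\sT_j$. For admissible $j$, this gives a map $\sT_j \to Q_j^\circ$.

If $\O(j)$ is defined, then $\sT_j = \sS \times \mathrm{B}\Gm$ and $A^*(\sT_j) = \Lambda_0[t]$. Otherwise $\sT_j = \BGL_2 \times \mathrm{B}\Gm^2$ and $A^*(\sT_j) = \zz[a,b,u_1,u_2]$, with $w_2 = 4u_2 - u_1^2$ and $w_3 = 0$. Put $\delta = a + 2t - jv_1$, so that $c_1(N') - c_1(N) = \delta - \frac{m}{2}h$. Then
\begin{equation} \label{split}
A^*(\sT_j)[\tfrac12] = \zz[\tfrac12][a,b,\eta,\delta], \qquad \vartheta = \tfrac{m}{2}\delta, \qquad \beta = \delta^2 + \tfrac{m^2}{4}\eta.
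\end{equation}

\begin{lem} \label{quot}
Let $j$ be admissible.
\begin{enumerate}
\item The maps $\bigsqcup_{s > 0} Q_{j+s} \times_{\sB} P^{(s)} \to Q_j \smallsetminus Q_j^\circ$ and $\bigsqcup_{l \geq e/2 - 1} Q_l \to \sB$ are envelopes.
\item The stack $Q_j^\circ$ is smooth and dense in $Q_j$, and $A^*(Q_j^\circ) \to A^*(\sT_j)$ is an isomorphism.
\item If $\O(j)$ is defined, then $q_{j*}t^i = c_{i+m-1}(-R\pi_*E(-j))$.
\item The set $M'_j$ generates the $\Lambda$-module $A^*(\sT_j)$. It is a basis in the untwisted case.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first map is $(N, Z) \mapsto N(-Z)$, and points lift by saturating. For the second, take an even integer $l$ with $e/2 - 1 \leq l \leq (e+1)/2$. Then $\chi(E \otimes \omega^{l/2}) > 0$, so $\omega^{-l/2}$ embeds in $E$ over any field.

(2) An extension of $N'$ by $N$ has gap at most $|m|$, so $Q_j^\circ$ is the stack of all such extensions. If $m < 0$, it is the vector bundle $R^1\pi_*\Hom(N',N)$ over $\sT_j$. If $m \geq 0$, it is the classifying stack of the vector bundle $\pi_*\Hom(N',N)$. In both cases it is smooth of dimension $\dim \sB + 1 - m$, with the same Chow ring as $\sT_j$. The complement of $Q_j^\circ$ is covered by the $Q_{j+s}^\circ \times_\sB P^{(s)}$, which have dimension $\dim \sB + 1 - m - s$.

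Now represent $R\pi_*E(-j)$ by a map of vector bundles $G_0 \to G_1$, working locally on $\sB$ if $\O(j)$ is not defined. Then $Q_j \subset \pp G_0$ is the zero locus of a section of $G_1(1)$, with expected dimension $\dim \sB + 1 - m$. Hence the section is regular and $Q_j^\circ$ is dense.

(3) Push forward $t^i c_{\mathrm{top}}(G_1(1))$ from $\pp G_0$.

(4) In the untwisted case, $a_2$ restricts to $-t(t + a_1) - j(e-j)v_2$, which proves the claim. In the twisted case, the quotient of $A^*(\sT_j)$ by the positive degree part of $\Lambda_0$ is $\zz[t]$ or $\zz[u_1,u_2]/\langle u_1^2 - 4u_2 \rangle$. Consider the map $\mathrm{B}\Gm \to \sT_j$ for which $\Gm$ acts trivially on $P, F$ and with weights $-1, 1$ on $N, N'$. It embeds this quotient in $A^*(\mathrm{B}\Gm) = \zz[\tau]$, by $t \mapsto \tau$ or $(u_1,u_2) \mapsto (-2\tau, \tau^2)$. The class $\gamma$ maps to the degree $4$ part of $(1-\tau)^2(1+\tau)^2$. So $\gamma$ equals $t^4$ or $u_2^2$ in the quotient, and the graded Nakayama lemma applies.
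\end{proof}

\subsection{Classes of splitting loci}
Set $\theta_0 = 1$. For each $m = 2j - e > 0$, define elements of $S$ by
\begin{equation} \label{theta}
\theta_{m-1} = \frac{\vartheta^{\epsilon}}{(m-1)!} \prod_{\substack{0 < k < m \\ k \equiv m \ (2)}} \left(\vartheta^2 - \frac{k^2}{4}\beta + \frac{k^4}{16}\eta \right), \qquad \theta_m = \left(\frac{\vartheta}{m} + \frac{jv_1 - a}{2}\right)\theta_{m-1},
\end{equation}
where $\epsilon = 1$ if $e$ is even and $\epsilon = 0$ if $e$ is odd. This gives one polynomial $\theta_i$ in each degree $i \geq 0$. Up to a scalar, the first formula in the next lemma is \cite[Lemma 2.4]{L}.

\begin{lem} \label{thetalem}
For $m > 0$, the rational Chern classes of $-R\pi_*E(-j)$ in degrees $m-1$ and $m$ are $\theta_{m-1}$ and $\theta_m$.
\end{lem}

\begin{proof}
By Grothendieck--Riemann--Roch,
\begin{equation} \label{grr}
\ch(R\pi_*E(-j)) = \Psi + \overline{\Psi}, \qquad \Psi = \frac{2\exp(c/2 - jz)\cosh(\sqrt{D}/2)}{1 - \exp(-h)}.
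\end{equation}
Thus $c_i(-R\pi_*E(-j))$ is given by a polynomial $x_i \in S$ that is valid for bundles of any gap. Modulo $\langle a,b,\eta,\beta \rangle$, the character \eqref{grr} is $2 - m - \vartheta$, so $x_i \equiv \vartheta^i/i!$.

By \eqref{split}, the polynomials that vanish on split bundles of gap $k$ are the multiples of $\vartheta$ if $k = 0$, and the multiples of the irreducible polynomial $\vartheta^2 - k^2\beta/4 + k^4\eta/16$ if $k > 0$. When $k < m$, the class $-R\pi_*E(-j)$ is that of a vector bundle of rank $m - 2$, so $x_{m-1}$ and $x_m$ vanish. Comparing degrees and leading coefficients gives $x_{m-1} = \theta_{m-1}$.

When $k = m$, the total Chern class is $c(G)/(1-t)$ for a bundle $G$ of rank $m - 1$. Hence $x_m = tx_{m-1}$ there, and $t = \vartheta/m + (jv_1 - a)/2$. So $x_m - \theta_m$ vanishes for all gaps $k \leq m$. It is therefore divisible by a polynomial of degree $m+1$, and must be zero.
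\end{proof}

\subsection{The Chow ring of $\sB$}
The largest gap occurring on $\sB$ is $m_0 = g$ if $d$ is odd and $m_0 = g+1$ if $d$ is even.

\begin{prop} \label{base}
We have $A^*(\sB) \otimes \qq = S/\langle \theta_{m_0+1} \rangle$. Moreover:
\begin{enumerate}
\item The ring $A^*(\sB)[\frac12]$ is the subring $\bigoplus_{i=0}^{m_0} \Lambda' \theta_i$ of $S/\langle \theta_{m_0+1} \rangle$.
\item In the untwisted case, $A^*(\sB)$ is the subring $\bigoplus_{i=0}^{m_0} \Lambda \theta_i$.
\item In the twisted case, tensoring with $\qq$ and restricting to the $\sT_l$ modulo $2$ define an injection
\[A^*(\sB) \hookrightarrow S/\langle \theta_{m_0+1} \rangle \times \prod_{l \text{ even, admissible}} \ff_2[a,b,w_2,w_3,t].\]
Its image is the $\Lambda$-module generated by the $q_{j*}\mu$ with $e/2 - 1 \leq j \leq d/2$ and $\mu \in M'_j$.
\end{enumerate}
\end{prop}

The rational statement is \cite[Lemma 2.8]{L}. The images of the generators in (3) are computed in Section \ref{formulas}.

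\begin{proof}
Let $\sB_{\leq m}$ be the open substack where the gap is at most $m$, and let $\Sigma_m$ be its closed stratum. For $m > 0$, the map $q_j$ is a proper monomorphism over $\sB_{\leq m}$, and it identifies $Q_j^\circ$ with $\Sigma_m$. The normal bundle is $R^1\pi_*\Hom(N,N')$, of rank $m-1$. Its top Chern class is not a zero divisor in $A^*(\sT_j)$. Indeed, in the untwisted case it has leading term $(2t)^{m-1}$ in a domain, and in the twisted case it is monic in $a$. By the self-intersection formula, the sequences
\begin{equation} \label{ses}
0 \to A^{*-m+1}(\sT_j) \xrightarrow{q_{j*}} A^*(\sB_{\leq m}) \to A^*(\sB_{\leq m-2}) \to 0
\end{equation}
are exact, and $A^*(\sB) \to \prod_{m} A^*(\Sigma_m)$ is injective.

(2) If $e$ is even, then on $\Sigma_0 = \BGL_2 \times \BGL_2$ the bundle $E(-e/2)$ is a pullback with Chern classes $a_1$ and $a_2 + \frac{e^2}{4}v_2$. So $A^*(\Sigma_0) = \Lambda$. By \eqref{ses} and Lemma \ref{quot}(4), the classes $q_{j*}1$ and $q_{j*}t$ for $0 < m \leq m_0$, together with $1$ if $e$ is even, form a $\Lambda$-basis of $A^*(\sB)$. By Lemmas \ref{quot}(3) and \ref{thetalem}, these classes are rationally $\theta_0, \ldots, \theta_{m_0}$. Also $\theta_{m_0+1}$ vanishes on $\sB$, being a Chern class of a bundle of rank $m_0$. Since $\theta_i$ has leading term $\vartheta^i/i!$ over $\Lambda \otimes \qq$, the map $S/\langle \theta_{m_0+1} \rangle \to A^*(\sB) \otimes \qq$ sends a basis to a basis.

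(1) By \eqref{split}, both $1, \delta$ and $1, t$ are $\Lambda'$-bases of $A^*(\sT_j)[\frac12]$. If $e$ is even, then $Q^\circ_{e/2} \to \Sigma_0$ is a family of genus $0$ curves with relative tangent class $\delta$. So $1, \delta$ is also a basis over $A^*(\Sigma_0)[\frac12]$, and therefore $A^*(\Sigma_0)[\frac12] = \Lambda'$. The argument for (2) now applies in both cases, with $\Lambda'$ in place of $\Lambda$.

(3) Generation follows from Lemma \ref{quot}(1), (2) and (4), by excision and descending induction on $j$. Let $x$ be in the kernel. Then $x$ is torsion. The ring $A^*(\sT_j)$ is torsion-free for odd $j$. For even $j$, its torsion is the ideal $\langle w_3 \rangle$, which injects modulo $2$. So $x$ vanishes on $Q_j^\circ$ for every admissible $j$, and it remains to show that $x$ vanishes on $\Sigma_0$.

Let $j$ be the even one of $e/2$ and $e/2 - 1$. Then $Q = Q_j|_{\Sigma_0}$ is a projective bundle, so it suffices to show $x|_Q = 0$. If $j = e/2$, then $Q = Q_j^\circ$ and we are done. Otherwise $Q$ is a $\pp^3$-bundle, and the complement of $Q_j^\circ$ in it is the family of smooth quadrics $\iota: Q_{j+1}^\circ \times_{\sB} P \to Q$. As $j+1$ is odd, the Chow ring of this family is $\zz[a,b,u_1,u_2,y]/\langle y^2 - u_1y + u_2 \rangle$, a torsion-free domain. By excision $x|_Q = \iota_*x'$ for some $x'$. The class $\iota^*\iota_*x'$ is torsion, hence zero. The normal class is nonzero on fibers, so $x' = 0$.
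\end{proof}

\section{Cycles on symmetric powers} \label{sym}

In this section and the next, $B$ is a smooth scheme that is open in a vector bundle over $\sB$. Such schemes compute the Chow groups of $\sB$, and of stacks representable over it, in any given range of codimensions \cite{EG}. We keep the notation $P^{(r)}$ and $Q_j$ for the base changes to $B$. Their Chow groups are quotients of those of the corresponding stacks.

We use the following bookkeeping device. Fix a proper morphism $\Gamma \to Y_0$. For a scheme $Y$ over $Y_0$, put
\[\Ab(Y) = \operatorname{coker}\big(A_*(\Gamma \times_{Y_0} Y) \to A_*(Y)\big).\]
These groups inherit proper pushforward, flat pullback, Chern class operations, excision, and invariance under affine bundles. Call $y \in Y$ \emph{negligible} if $\Spec k(y) \to Y_0$ lifts to $\Gamma$. The closure of a negligible point has class $0$. In particular, removing a closed set of negligible points does not change $\Ab(Y)$.

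\begin{lem} \label{fiber}
Let $\rho: Y \to Y_1$ be flat, and let the $\mu_i$ be polynomials in Chern classes on $Y$. If the $\mu_i$ generate $\Ab(\rho^{-1}(y))$ for every scheme-theoretic point $y \in Y_1$, then $\Ab(Y) = \sum_i \mu_i \cap \rho^*A_*(Y_1)$.
\end{lem}

\begin{proof}
Let $V \subset Y$ be a subvariety whose generic point lies over $y$, and let $\bar y$ be the closure of $y$. Spreading out a relation on $\rho^{-1}(y)$ gives integers $n_i$ such that $[V] - \sum n_i \mu_i \cap \rho^*[\bar y]$ is equal in $\Ab(Y)$ to a class supported over a proper closed subset of $\bar y$. Now induct on $\dim \bar y$.
\end{proof}

We write $\Ai$ for the groups $\Ab$ defined by the addition map
\[\bigsqcup_{0 < s < r} P^{(s)} \times_B P^{(r-s)} \to P^{(r)}.\]
Here a point is negligible exactly when $Z$ is not integral over its residue field. Let $\Pi_r$ parametrize pairs $(Z, \ell)$, where $Z \in P^{(r)}$ is \'etale and $\ell \subset E|_Z$ is a line subbundle. It is a Weil restriction of $\pp E$, smooth of relative dimension $2r$ over $B$. Let
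\[\sigma = c_r(-\pi_*\ell) \in A^r(\Pi_r).\]

\begin{lem} \label{ind}
As $A^*(B)$-modules, $\Ai(P^{(r)})$ is generated by $M_r$, and $\Ai(\Pi_r)$ is generated by $M_r \cup \sigma M_r$. If $r > 1$ is a power of a prime $p$, both modules are killed by $p$.
\end{lem}

\begin{proof}
Suppose first that $r > 1$. The addition maps are finite and flat of degrees $\binom{r}{s}$, so the greatest common divisor of these numbers kills every group $\Ai(Y)$. It is $p$ if $r$ is a power of $p$, and $1$ otherwise. So we may assume that $r$ is a prime power.

By Lemma \ref{fiber}, we can treat $P^{(r)}$ over a field. If $P$ has a rational point, the divisors containing it are negligible and their complement is $\mathbb{A}^r$. So $1$ generates. This settles the untwisted case. In general $P$ has a point over a quadratic extension, so twice any class is a multiple of $1$. This settles odd $r$. If $r$ is even, then $P^{(r)} = \pp^r$. For $3 \leq i \leq r$, the class $H^i$ is supported on the divisors containing a fixed divisor of degree $2$, and these are negligible. So $1, H, H^2$ generate.

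For $r = 1$ the claim is that $M_1$ generates $A^*(P)$ over $A^*(\sB)$, and only the twisted case needs proof. The stack $P$ parametrizes triples $(P,E,F)$ with a section $x$, and the stack of tuples $(P, x, F, \det E)$ has Chow ring $\zz[a,b,h]$. Apply the proof of Proposition \ref{base}(2) with $\O(1) = \O(x)$ and with $c_2(E|_x)$ in place of $a_2$. It shows that the ring $A^*(P)$ is generated by $a, b, h, c_2(E|_x)$ and the Chern classes of the complexes $R\pi_*E(-jx)$. In $K$-theory, these complexes differ from $R\pi_*E$ by combinations of the bundles $(E \otimes \omega^i)|_x$. Hence $h$ and $c_2(E)$ generate $A^*(P)$ as an $A^*(\sB)$-algebra. Now $h^2 = -w_2$. Moreover, trivializing $\omega|_x$ identifies $\omega^{-1}$ with $\O(2x)$, so $\gamma \equiv c_2(E)^2$ modulo $h$. The claim follows from the graded Nakayama lemma.

Finally, consider a fiber of $\Pi_r \to P^{(r)}$, and choose a basis $e_1, e_2$ of $E|_Z$. The subbundles $\ell$ that are everywhere distinct from $\langle e_1 \rangle$ form an open set isomorphic to $\mathbb{A}^r$. Every point of its complement other than $\ell = \langle e_1 \rangle$ is negligible. So $\Ai$ of the fiber is generated by $1$ and the class of this point. That point is the zero scheme of the section $e_1$ of $\pi_*(E|_Z/\ell)$, and on the fiber $c_r(\pi_*(E|_Z/\ell)) = \sigma$. Lemma \ref{fiber} completes the proof.
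\end{proof}

\section{Cycles on the discriminant} \label{ex}

Let $X \to B$ be the pullback of $\sX$, and let $\Delta \subset X$ be the complement of the open set in Theorem \ref{open}. We also write $I$ for the ideal generated by $I$ in $A^*(X) = A^*(B)$. We must show that the image of $A_*(\Delta) \to A^*(X)$ is $I$. Call a proper $X$-scheme \emph{controlled} if its Chow groups push forward into $I$.

We will use localized top Chern classes \cite[Section 14.1]{F}. Such a class lives on the zero scheme of a section and pushes forward to the top Chern class. It restricts to the fundamental class on any open set where the ambient scheme is smooth and the zero scheme has the expected dimension.

\subsection{Invariant subsheaves}
For admissible $j$, the map $s \mapsto s \wedge \phi(s)$ defines a section of $\pi_*(N^{-2} \otimes \det E \otimes F)$ on $X \times_B Q_j$. Let $V_j$ be its zero scheme. At a point of $V_j$, the saturation of $N$ is $\phi$-invariant. Thus $-\det \phi$ is a square, and $V_j$ maps to $\Delta$.

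\begin{lem} \label{red}
Each $V_j$ is controlled. Every $K$-point of $X$ that has a $\phi$-invariant line subbundle defined over $K$ lifts to some $V_j$.
\end{lem}

\begin{proof}
Over $Q_j^\circ$, the section comes from the surjection $\End_0 E \otimes F \to \Hom(N, E/N) \otimes F$. Its kernel is an extension of line bundles of degrees $n$ and $n + m \geq 0$, so it has no $H^1$. Hence the part of $V_j$ over $Q_j^\circ$ is a vector bundle of the expected rank. By Lemma \ref{quot}(2) and (4), its Chow ring is generated over $A^*(B)$ by $M'_j$. Capping $\mu \in M'_j$ with the localized top Chern class extends it to a class on $V_j$ with pushforward $q_{j*}(\mu \cR_j)$. The rest of $V_j$ has the envelope $\bigsqcup_{s > 0} V_{j+s} \times_B P^{(s)}$. The first claim follows by descending induction on $j$.

For the second, if $\phi = 0$ we use Lemma \ref{quot}(1). Otherwise let $N$ be invariant of degree $j$, with eigenvalue $\lambda \in H^0(F)$. As $\phi$ is traceless, $\phi - \lambda \neq 0$. So $\phi - \lambda$ embeds $(E/N) \otimes F^{-1}$ in $E$ as an invariant subsheaf of degree $e - n - j$. The larger of $j$ and $e - n - j$ is at least $(e-n)/2$. It is at most $(e+n)/2$ by the bound on the gap, so it is admissible.
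\end{proof}

The next lemma supplies the vanishing that we need at all remaining points.

\begin{lem} \label{h1}
Let $E'$ be a rank $2$ bundle and $F'$ a line bundle of nonnegative degree on a genus $0$ curve over $K$. If some section of $\End_0 E' \otimes F'$ has no invariant line subbundle over $K$, then $H^1(\End_0 E' \otimes F') = 0$.
\end{lem}

\begin{proof}
If $H^1 \neq 0$, the gap of $E'$ exceeds $\deg F'$. The maximal destabilizing subbundle $N$ is defined over $K$. It is invariant because $\Hom(N, E'/N) \otimes F'$ has negative degree.
\end{proof}

\subsection{Zeros of $\phi$}
For $1 \leq r \leq n$, let $W_r \subset X \times_B P^{(r)}$ be the zero scheme of the section $\phi|_Z$ of $(\End_0 E \otimes F)^{[r]}$. On $W_r$, the determinant vanishes along $2Z$, so $W_r$ maps to $\Delta$.

\begin{lem} \label{van}
Each $W_r$ is controlled.
\end{lem}

\begin{proof}
We induct on $r$. Form the groups $\Ab$ using $\bigsqcup_j V_j \sqcup \bigsqcup_{s < r} W_s \to X$. This scheme is controlled, so there is a pushforward $\Ab(W_r) \to A^*(X)/I$. We must show that it is zero.

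Let $W^\circ \subset W_r$ be the open set where $H^1(\End_0 E \otimes F(-Z)) = 0$. By Lemmas \ref{red} and \ref{h1}, all other points are negligible, so $\Ab(W_r) = \Ab(W^\circ)$. The scheme $W^\circ$ is a vector bundle of the expected rank over an open subset of $P^{(r)}$. Its base change to $P^{(s)} \times_B P^{(r-s)}$ maps to $W_s$ over $X$. So flat pullback gives a surjection $\Ai(P^{(r)}) \to \Ab(W^\circ)$. By Lemma \ref{ind}, $\Ab(W_r)$ is generated over $A^*(B)$ by the products of the localized top Chern class with the $\mu \in M_r$. These push forward to $p_{r*}(\mu\cC_r)$.
\end{proof}

\subsection{Singular points}
Let $\mathcal{P}^1(F^2)$ be the bundle of relative first order principal parts, an extension of $F^2$ by $F^2 \otimes \omega$. Let $\psi$ be its section induced by $\det \phi$. Then $\Delta$ is the locus where $\psi$ has a zero. For $1 \leq r \leq n$, put $Y = X \times_B P^{(r)}$. Let $T_r \subset Y$ be the zero scheme of $\psi|_Z$, and let $\Xi \subset Y$ be the closed set where $\psi$ vanishes at some point of $Z$. Then $T_r$ is supported on $\Xi$, and $\Xi$ maps to $\Delta$.

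\begin{lem} \label{sing}
The classes $\cA_r$ and $\cB_r$ on $Y$ are supported on $\Xi$, and each $T_r$ is controlled.
\end{lem}

\begin{proof}
We induct on $r$. Form the groups $\Ab$ using the controlled scheme
\[\bigsqcup_j V_j \sqcup \bigsqcup_{s \leq n} W_s \sqcup \bigsqcup_{s < r} T_s \to X.\]
We must show that the composition $\Ab(T_r) \to \Ab(\Xi) \to A^*(X)/I$ is zero.

\emph{Step 1: an open subset of $T_r$.} For $(Z, \ell) \in \Pi_r$, let $E' \subset E$ be the preimage of $\ell$, and let $\K = \End_0 E' \otimes F(-Z)$. Choose a local equation $x$ for $Z$ and a local basis $e_1, e_2$ of $E$ such that $e_1$ spans $\ell$. Then $e_1, xe_2$ is a basis of $E'$. It follows that $\K$ is the subsheaf of $\End_0 E \otimes F$ of colength $3r$ consisting of the
\[\phi = \begin{pmatrix} v & w \\ u & -v \end{pmatrix} \qquad \text{with } x \mid v \text{ and } x^2 \mid u.\]
For such $\phi$, the determinant vanishes on $2Z$, which for \'etale $Z$ is the condition defining $T_r$. Conversely, consider the open subscheme of $T_r$ where $Z$ is \'etale and $\phi|_Z$ is nowhere zero. There $\ell = \ker \phi|_Z$ is a line subbundle. In a basis as above, $x$ divides $u$ and $v$, and $w$ is a unit along $Z$. Since $x^2$ divides $v^2 + uw$, it divides $u$. So $\phi$ is a section of $\K$.

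Let $T^\circ \subset T_r$ be the smaller open subscheme where, in addition, $H^1(\K) = 0$. We have shown that $T^\circ$ is open in the vector bundle $\pi_*\K$ over an open subset of $\Pi_r$. In particular it is smooth of dimension $\dim X + 2r - 3r = \dim Y - 2r$, which is the expected dimension of $T_r$.

\emph{Step 2: the other points are negligible.} Take a $K$-point of $\Xi$ whose image in $X$ does not lift to the controlled scheme above. We claim that it lies in $T^\circ$ and that $Z$ is integral over $K$. By Lemma \ref{red}, $\phi$ has no invariant line subbundle over $K$. In particular $\det \phi \neq 0$. If $\phi$ vanished at a closed point of degree $s$, then $2s \leq 2n$ and we would have a lift to $W_s$. So $\phi$ is nowhere zero. A closed point of $Z$ at which $\psi$ vanishes has degree at least $r$, since there is no lift to $T_s$ for $s < r$. Hence $Z$ equals this point. It is \'etale by our assumption on the characteristic. Finally, $H^1(\K) = 0$ by Lemma \ref{h1}. This proves the claim.

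It follows that $\Ab(T_r) = \Ab(T^\circ)$. As in Lemma \ref{van}, flat pullback gives a surjection $\Ai(\Pi_r) \to \Ab(T^\circ)$. By Lemma \ref{ind}, $\Ab(T_r)$ is generated over $A^*(B)$ by
\[\mu \cap [T^\circ] \qquad \text{and} \qquad \mu\sigma \cap [T^\circ] \qquad (\mu \in M_r).\]
The localized top Chern class of $\psi|_Z$ restricts to $[T^\circ]$ and pushes forward to $\cA_r$. So $\cA_r$ is supported on $\Xi$, and the generators of the first kind map to $p_{r*}(\mu\cA_r) \in I$.

\emph{Step 3: the class $\sigma$.} It suffices to construct a class in $A_*(\Xi)$ that pushes forward to $\cB_r$ on $Y$ and equals $\sigma \cap [T^\circ]$ in $\Ab(\Xi)$. We may do this after pulling back to an affine bundle over $Y$. We use the bundle of $\O_Z$-linear splittings of $\mathcal{P}^1(F^2)|_Z \to F^2|_Z$, and keep the same notation. Then $\psi|_Z = (\det \phi|_Z, \psi')$, where $\psi'$ is a section of $(F^2 \otimes \omega)^{[r]}$.

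Consider the projective bundle $\pp(E^{[r]}) \to Y$, with hyperplane class $\xi$. Its points are lines spanned by nonzero sections $s$ of $E|_Z$. Let $\Omega \subset \pp(E^{[r]})$ be the zero scheme of the section $(\psi', \phi(s))$ of the rank $3r$ bundle
\[(F^2 \otimes \omega)^{[r]} \oplus (E \otimes F)^{[r]}(1),\]
and let $\varepsilon \in A_*(\Omega)$ be the localized top Chern class. On $\Omega$ we have $(\det \phi)s = 0$. So $\psi$ vanishes at some point of $Z$, and $\Omega$ maps to $\Xi$. The class we want is the pushforward of $\xi^{2r-1} \cap \varepsilon$ to $\Xi$. Its image on $Y$ is
\[c_r\big((F^2 \otimes \omega)^{[r]}\big) \sum_i c_{2r-i}\big((E \otimes F)^{[r]}\big) c_i\big(-E^{[r]}\big) = \cB_r.\]

To compute it in $\Ab(\Xi)$, we may delete the negligible closed set $T_r \smallsetminus T^\circ$ from $Y$. Let $\Omega^\circ \subset \Omega$ be the open subscheme where $s$ is nowhere zero on $Z$. There $\det \phi|_Z = 0$ holds scheme-theoretically. So $\Omega^\circ$ is a dense open subscheme of the $\pp^{r-1}$-bundle $\pp(\pi_*\ell) \to T^\circ$, and it has the expected dimension $\dim Y - r - 1$. A nonzero section on an integral $Z$ is nowhere zero. By Step 2, every point of $\Omega \smallsetminus \Omega^\circ$ is therefore negligible, and $\varepsilon = [\pp(\pi_*\ell)]$ in $\Ab(\Omega)$. The pushforward of $\xi^{2r-1} \cap [\pp(\pi_*\ell)]$ is $c_r(-\pi_*\ell) \cap [T^\circ] = \sigma \cap [T^\circ]$, as required.
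\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have seen that each generator of $I$ is supported on $\Delta$. Conversely, consider a $K$-point of $\Delta$. If $\det \phi = 0$, then $\phi$ kills a line subbundle, and the point lifts to some $V_j$. Otherwise $\psi$ vanishes at a closed point $Z$ of degree $r \leq 2n$. This point is \'etale by our assumption on the characteristic, so $\det \phi$ vanishes on $2Z$. Hence $r \leq n$, and the $K$-point lifts to $T_r$. Thus $\bigsqcup V_j \sqcup \bigsqcup T_r$ is an envelope of $\Delta$. By Lemmas \ref{red} and \ref{sing}, the image of $A_*(\Delta)$ is $I$. The theorem follows from Theorem \ref{open} and excision. \qed

\begin{rem} \label{invert}
By the last assertion of Lemma \ref{ind}, the same proof shows that once a prime $p$ is inverted, the relations with $r = p, p^2, \ldots$ can be omitted.
\end{rem}

\section{Formulas for the relations} \label{formulas}

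We now express the generators of $I$, and those in Proposition \ref{base}(3), in the coordinates of Proposition \ref{base}. For $r = 1$, we have $p_1 = \pi$ and
\begin{equation} \label{one}
\cA_1 = 2f(2f-h), \qquad \cB_1 = f(2f-h)(f - c), \qquad \cC_1 = f(f^2 - D).
\end{equation}
For example, the only relation of codimension $1$ is $\pi_*\cA_1 = (8g+4)b$, in agreement with \cite[Theorem 1.4]{L}.

\subsection{The rational component}
Recall $f$, $c$ and $D$ from \eqref{coords}, and put $\chi(y) = (y + c/2)^2 - D/4$. For a power series $\Phi(x)$, define
\[\langle \Phi \rangle_{r,k} = \frac{1}{r!\,h^r} \sum_{i=0}^r (-1)^{r-i} \binom{r}{i} \left(ih - \frac{rh}{2}\right)^k \prod_{l=0}^{i-1} \Phi(-lh) \prod_{l=0}^{r-i-1} \overline{\Phi(-lh)}.\]

\begin{lem} \label{ratform}
The following hold in $S/\langle \theta_{m_0+1} \rangle$, where $k = 0$ in (1) if $r$ is odd.
\begin{enumerate}
\item We have
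\begin{align*}
p_{r*}(H^k\cA_r) &= \big\langle (2f - h + x)(2f + x) \big\rangle_{r,k}, \\
p_{r*}(H^k\cB_r) &= \text{the degree $2r + k$ part of } \left\langle (2f - h + x) \frac{\chi(1 + f + x)}{\chi(1 + x)} \right\rangle_{r,k}, \\
p_{r*}(H^k\cC_r) &= \big\langle (f + x)((f+x)^2 - D) \big\rangle_{r,k}.
\end{align*}
\item We have $\cR_j = \prod_{l=0}^{d-2j}(2t + f + c - 2jz - lh)$. The map $q_{j*}$ is $S$-linear and sends $t^i$ to the degree $i + 2j - e - 1$ part of
\[\exp\Big(\sum_{s \geq 1} (-1)^s(s-1)!\,\ch_s\Big),\]
where $\ch_s$ is the degree $s$ part of \eqref{grr}.
\end{enumerate}
\end{lem}

\begin{proof}
By the splitting principle, we may assume that $\pi$ has two disjoint sections $0$ and $\infty$, and that a class $y$ on $P$ restricts to $y$ and $\bar y$ on them. The $r+1$ sections $Z = i \cdot 0 + (r-i) \cdot \infty$ are the coordinate points of the projective bundle $P^{(r)}$. At the $i$th one, $H = (i - r/2)h$, and the normal bundle has top Chern class $i!\,h^i(r-i)!\,(-h)^{r-i}$. There, $G^{[r]}$ is filtered by the $(G \otimes \omega^l)|_0$ for $0 \leq l < i$ and the $(G \otimes \omega^l)|_\infty$ for $0 \leq l < r - i$. Since $\eta = h^2$ is not a zero divisor, the localization formula gives (1).

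In the same way, if $G$ is a line bundle of degree $s \geq 0$, then $\pi_*G$ has Chern roots $c_1(G) - lh$ for $0 \leq l \leq s$. This gives $\cR_j$. The last claim is Lemma \ref{quot}(3).
\end{proof}

This completes the presentation in the untwisted case. In the twisted case, the rational components of all generators and relations follow from this lemma, \eqref{formal} and \eqref{one}, together with \eqref{grr} for the class $\gamma$.

\subsection{The components modulo $2$}
Suppose we are in the twisted case, and fix an even admissible $l$.

\begin{lem} \label{modtwo}
The following hold modulo $2$ over $\sT_l$.
\begin{enumerate}
\item If $r$ is odd, every class pushed forward by $p_r$ vanishes. The same holds for $q_j$ if $j$ is odd.
\item For every $i \in \zz$ and every line bundle $\mathcal{L}$ with first Chern class $x$,
\[c\big(R\pi_*\omega^{-i} \otimes \mathcal{L}\big) = (1+x)^{2i+1}\left(1 + \frac{w_2}{(1+x)^2} + \frac{w_3}{(1+x)^3}\right)^{\lceil i/2 \rceil}.\]
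\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $P^{(r)}$ or $Q_j$, the curve $P$ has a line bundle of degree $1$. So every class there is a pushforward from the curve, and its image in $A^*(\sB)$ lies in $\pi_*A^*(P)$. Over $\sT_l$, the Chow ring of $P$ is $\zz[a,b,t,h]$. It is generated as a module by $1$ and $h$, whose pushforwards are $0$ and $2$.

(2) On the subgroup $\mu_2^2 \subset \mathrm{PGL}_2$, the representation $\pi_*\omega^{-1}$ is the sum of the three nontrivial characters. Hence restriction to $\mu_2^2$ is injective on $\ff_2[w_2,w_3]$. The virtual representation $R\pi_*\omega^{-i}$ has dimension $2i+1$ and trace $(-1)^i$ at each involution. So it contains each nontrivial character $\lceil i/2 \rceil$ times, and the formula follows.
\end{proof}

This determines the remaining components. Over $\sT_l$, we have $E = N \oplus N'$, and each of $N$, $N'$, $F$ is a power of $\omega$ tensored with a line bundle from the base, of class $-t$, $a + t$, $b$ respectively. For even $r$,
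\[G^{[r]} = R\pi_*G - R\pi_*(G \otimes \omega^{r/2}) \otimes \O(-H) \qquad \text{and} \qquad p_{r*}H^{r+i} = c_i(-\pi_*\omega^{-r/2}).\]
For even $j$, the map $q_{j*}$ is given by Lemma \ref{quot}(3). Every Chern class that occurs, including $\gamma$ and $\cR_j$, is thus a coefficient in a product of the series in Lemma \ref{modtwo}(2) and their inverses. In particular, the ring $A^*(\sB)/I$ does not depend on the base field.

\section{Torsion and the rigidification} \label{conseq}

\subsection{Proof of Theorem \ref{tors}}
After inverting $2$, the relations with $r = 1$ amount to the coefficients of $1$ and $h$ in \eqref{one}. We have
\[\cA_1 = 4b^2 + g(g+1)\eta + 2(2g+1)bh,\]
the class $\cB_1$ is a multiple of $\cA_1$, and $\cC_1 \equiv -\frac{n}{2}\beta h$ modulo $\langle b, \eta \rangle$. Over $\zz'$, these relations therefore generate $\langle b, \eta, \beta \rangle$. By Proposition \ref{base}(1) and \eqref{theta}, the quotient of $A^*(\sB) \otimes \zz'$ by this ideal is $\bigoplus_{i \leq m_0} \zz'[a]\vartheta^i/i!$. If $d$ is odd, then $m_0 = g$. If $d$ is even, then $m_0 = n$, and $j = d/2$ gives the relation
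\[q_{j*}\cR_j = q_{j*}(\delta + b) \equiv 2\vartheta^{n}/n!.\]
In both cases, $A^*(\sJ^d_{2,g}) \otimes \zz'$ is a quotient of the torsion-free ring $\bigoplus_{i \leq g} \zz'[a]\vartheta^i/i!$. By \eqref{larson}, the quotient map is rationally injective. So it is an isomorphism.

It remains to find $p$-torsion when $p$ divides $2g(g+1)(2g+1)$. The Picard group has an element of order $4g+2$ \cite[Theorem 1.4]{L}, so assume that $p$ is odd and divides $g(g+1)$. In degrees at most $2$, the ring $A^*(\sB)[\frac12]$ agrees with the polynomial ring $\Lambda'[\vartheta]$. The classes $q_{j*}(\mu\cR_j)$ have degree at least $g + 1 \geq 3$, and the relations indexed by $r$ have degree at least $r$. By Remark \ref{invert}, only $r = 1$ contributes in degree $2$. The substitution $a = b = \vartheta = 0$, $\beta = n^2\eta/4$ kills the classes \eqref{one} modulo $p$. Hence the torsion class $\eta$ is nonzero in $A^2(\sJ^d_{2,g}) \otimes \ff_p$. \qed

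\subsection{The rigidification} \label{rigid}
Suppose $d - g$ is even, so that $e$ is odd. Choose $k$ with $e + 2 - 4k = \pm 1$. Scalar automorphisms of $L$ act on the line bundle $\det R\pi_*(E \otimes \omega^k)$ with weight $\pm 1$. As in \cite[Section 6.4]{L}, the complement of its zero section is the rigidification $J^d_{2,g}$. Writing $\lambda$ for its first Chern class, we obtain
\[A^*(J^d_{2,g}) = A^*(\sB)/(I + \langle \lambda \rangle).\]

\subsection{Proof of Theorem \ref{framed}}
Let $\sB^\square$ be the stack obtained from $\sB$ by fixing $(P, F) = (\pp^1, \O(n))$. The corresponding base change of $\sJ^d_{2,g}$ is the Picard stack over $U$. The proofs of Proposition \ref{base}(2) and Theorem \ref{main} in the untwisted case apply to it, with $\sS = \mathrm{B}\Gm$ and $\Lambda = \zz[a_1,a_2]$. Thus $A^*(\Pic^d_U) = A^*(\sB^\square)/(I + \langle \lambda \rangle)$.

Here $\beta = a_1^2 - 4a_2$ and $\delta = a_1 + 2t$ are integral classes, and $\beta = \delta^2$ on $\sT_j = \mathrm{B}\Gm^2$. Since $\lambda$ has weight $\pm 1$, we have $A^*(\sT_j) = \zz[\lambda, \delta]$. All gaps are odd, so $A^*(\sB^\square)$ embeds in the product of these rings, and the sequences \eqref{ses} stay exact modulo $\lambda$. Hence $A^*(\sB^\square)/\langle \lambda \rangle$ is a free $\zz[\beta]$-module on the classes $q_{j*}1$ and $q_{j*}\delta$ with $0 < m \leq m_0$. There is one of these in each degree $0, \ldots, m_0$.

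In particular, $A^*(\Pic^d_U)$ is spanned by the classes $q_{j*}\delta^i$, of degree $i + m - 1$. Since $\cR_j = \delta^{n-m+1}$, those of degree greater than $g$ are supported on the discriminant. This proves the vanishing statement. The relations coming from the $\cR_j$ do not affect degrees at most $g$.

The class $c_r((F^2 \otimes \omega)^{[r]})$ is a multiple of the class of a point of $\pp^r$, and over a point the bundle $F|_Z$ is trivial. So $\cA_r = \cB_r = 0$. On $\sT_j$, the line bundle $F$ is a summand of $\End_0 E \otimes F$. The class $c_r(F^{[r]})$ has degree $\binom{n}{r}$, the number of degree $r$ subdivisors of a reduced divisor of degree $n$. Over a point of $\pp^r$, the other two summands contribute $\delta^r(-\delta)^r$. Therefore
\[p_{r*}\cC_r = \binom{n}{r}(-\beta)^r \qquad \text{and} \qquad z\cC_1 = 0.\]
These classes are supported on the discriminant for every $r \leq n$. So in degrees at most $g$, the ideal $I$ is generated by the $\binom{n}{r}\beta^r$, and the theorem follows. \qed

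\smallskip

Finally, if $r$ is a power of $p$ dividing $n$, then $\binom{n}{r}$ has smaller $p$-adic valuation than $\binom{n}{s}$ for all $0 < s < r$. For $d - g$ even and $2r \leq g$, restriction to $\sB^\square$ therefore shows that $p_{r*}\cC_r$ does not follow from the other relations in Theorem \ref{main}.

\end{document}
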